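\documentclass[amsmath,amssymb,aps,pra,onecolumn]{revtex4}
\begin{document}

\title{Surface excitations of a two-dimensional Bose liquid with spin-orbit coupling:\\
split multipoles, anomalous ripplons and edge buckling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the surface excitations of a self-bound two-dimensional Bose mixture with spin-orbit coupling (SOC), together with its exact bulk spectrum. For weak mixed Rashba and Dresselhaus SOC, and for Raman SOC at large Rabi frequency, the multipole frequencies of a large droplet are found in closed form. Every doublet splits, and in the first case the splitting depends only on the ratio of the two couplings. For pure Rashba SOC the capillary law $\omega\propto q^{3/2}$ fails. An edge parallel to the condensate momentum carries nonreciprocal ripplons with $\omega\propto|q|^{7/4}$, and a perpendicular edge carries ripplons with $\omega\propto q^2$. Both edges become unstable at strong Rashba SOC, although the bulk is stable at every coupling.
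\end{abstract}

\maketitle

Quantum fluctuations can bind a dilute Bose mixture into a liquid \cite{Petrov}, and droplets of this liquid have been observed \cite{exp}. In two dimensions the Lee-Huang-Yang (LHY) term responsible for the binding is logarithmic in the density \cite{PA}. A large droplet is then a flat film bounded by a thin edge.

Laser-induced spin-orbit coupling (SOC) \cite{Lin} makes such a film anisotropic. Li \emph{et al.} \cite{Li} found elongated two-dimensional droplets numerically for Rashba and Dresselhaus SOC, and striped droplets have been predicted for Raman SOC \cite{stripe}. In gases, SOC is known to produce anisotropic sound and rotons \cite{Martone,Ravi}. Pure Rashba SOC removes the phase stiffness transverse to the condensate momentum, as in a smectic \cite{smectic}.

Sahu and Majumder \cite{SM} studied the bulk excitations of the two-dimensional liquid with SOC numerically. They expected a qualitative change in the surface modes and left that problem open. Full Bogoliubov spectra of droplets with SOC have since been computed in one dimension \cite{Gangwar,Kaur}, where an edge is a point and carries no waves.

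Without SOC, surface waves (ripplons) obey $\omega\propto q^{3/2}$, and a droplet has Rayleigh's degenerate multipoles \cite{HuLiu,Townes}. These laws have been derived from effective actions for flat interfaces \cite{WM} and spherical droplets \cite{MFH}, and by expansion about the zero modes of the Bogoliubov equations \cite{TKN}. We use both methods. Watanabe and Murayama \cite{WM} asked for a realistic interface whose bulk Goldstone mode is softer than ordinary sound.

Here we find the surface modes in the model of Refs.~\cite{Li,SM}, and show that the edge of the Rashba liquid has such a soft bulk. The main results are the droplet spectrum (\ref{drop}), the ripplon laws (\ref{74}) and (\ref{quad}), and two edge instabilities. The bulk spectrum and the energy inequalities are exact within the model. The surface dispersions are long-wavelength expansions, with errors estimated by power counting.

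\section{Model and method of calculations}

With $\hbar$ and the atomic mass set to one, the Gross-Pitaevskii equation is \cite{Li,SM}
\begin{equation}
i\partial_t\Psi=\Big[\frac{p^2}{2}+H_{\rm so}+g\,s\,\sigma_z+\frac{g^2}{4\pi}\rho\ln\rho\Big]\Psi,
\qquad \rho=\Psi^\dagger\Psi,\quad s=\Psi^\dagger\sigma_z\Psi,\quad g>0 .
\label{GP}
\end{equation}
A choice of axes and a spin rotation about $z$ bring any coupling linear in $\vec p$ and in $\sigma_{x,y}$ to the form
\[
H_{\rm so}=\alpha p_x\sigma_x+\beta p_y\sigma_y+\alpha^2/2,\qquad \alpha\ge\beta\ge0 .
\]
The constant puts the band minimum at zero. For Rashba and Dresselhaus strengths $\lambda_R,\lambda_D\ge0$ we have $\alpha=\lambda_R+\lambda_D$ and $\beta=|\lambda_R-\lambda_D|$, and we define
\begin{equation}
D=1-\frac{\beta^2}{\alpha^2}=\frac{4\lambda_R\lambda_D}{(\lambda_R+\lambda_D)^2}.
\end{equation}
Pure Rashba SOC has $D=0$. (We use the Dresselhaus term of the Bogoliubov matrix of Ref.~\cite{SM}. The term $\lambda_D\vec\sigma\cdot\vec p$ printed in its Eq.~(1) corresponds to $\alpha=\beta=\sqrt{\lambda_R^2+\lambda_D^2}$.)

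Put
\[
n=e^{-1/2},\qquad c^2=\frac{g^2n}{8\pi},\qquad
W(\rho)=\frac{c^2\rho}{n}\Big(\rho\ln\frac{\rho}{n}-\rho+n\Big)\ge0 .
\]
The function $W$ vanishes only at $\rho=0$ and $\rho=n$. Write $\Psi=e^{i\alpha x+ic^2t}(u|-\rangle+v|+\rangle)$, where $|\pm\rangle=(1,\pm1)^T/\sqrt2$. Then $s=2\,{\rm Re}(u^*v)$, and the grand potential at chemical potential $-c^2$ is
\begin{equation}
{\cal E}=\int\Big[\tfrac12|\nabla u|^2+\tfrac12|(\nabla+2i\alpha\hat x)v|^2
+2\beta\,{\rm Re}(v^*\partial_yu)+\tfrac g2s^2+W(\rho)\Big]d^2r .
\label{E}
\end{equation}
The kinetic part is nonnegative, because the lower band satisfies $p^2/2-(\alpha^2p_x^2+\beta^2p_y^2)^{1/2}+\alpha^2/2\ge(|\vec p|-\alpha)^2/2$. Hence ${\cal E}\ge0$. Equality holds for the vacuum and for the plane wave $u=\sqrt n$, $v=0$. This plane wave is therefore an exact ground state of the liquid.

The line tension $\gamma(\theta)$ is the value of ${\cal E}$ per unit length of a straight edge with outward normal $(\cos\theta,\sin\theta)$. At $\theta=0$ the edge is exactly $u=f(x)$, $v=0$ for all $\alpha$ and $\beta$, where
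\begin{equation}
f'=-\sqrt{2W(f^2)},\qquad
\gamma_0=\int f'^2dx=\frac{nc}{\sqrt2}\int_0^1\sqrt{z\ln z-z+1}\;dz .
\end{equation}
The profile falls from $\sqrt n$ to $0$, and $|f'|\le\sqrt2\,cf$.

\subsection{Collective excitation}

Set $u=f+a+ib$ and $v=r+iw$, and take a Fourier component $e^{i(qy-\omega t)}$ of the four real fields. Linearization of Eq.~(\ref{GP}) gives
\begin{align}
i\omega b&=(L_++q^2/2)a-i\beta q\,r,\label{B1}\\
-i\omega a&=(L+q^2/2)b-i\beta q\,w,\label{B2}\\
i\omega\binom{w}{-r}&=(M+q^2/2)\binom{r}{w}+i\beta q\binom{a}{b},\label{B3}
\end{align}
where
\[
L=-\tfrac12\partial_x^2+W'(f^2),\qquad L_+=L+2f^2W''(f^2),\qquad
M=\begin{pmatrix}L+2gf^2+2\alpha^2&2\alpha\partial_x\\-2\alpha\partial_x&L+2\alpha^2\end{pmatrix}.
\]
These operators satisfy $Lf=0$, $L_+f'=0$ and $\langle f\eta,Lf\eta\rangle=\frac12\|f\eta'\|^2$. Brackets and norms denote integrals across the edge.

In the bulk $f=\sqrt n$. For a wave vector $\vec q$ put $\epsilon=|\vec q|^2/2$, $A=\epsilon+2c^2$, $B=\epsilon+2\alpha^2$, $C=B+2gn$ and $\tilde\omega=\omega-2\alpha q_x$. The determinant of Eqs.~(\ref{B1})--(\ref{B3}) vanishes when
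\begin{equation}
(A\epsilon-\omega^2)(BC-\tilde\omega^2)-\beta^2q_y^2(AC+\epsilon B+2\omega\tilde\omega)+\beta^4q_y^4=0 .
\label{bulk}
\end{equation}
All roots are real, since the second variation of ${\cal E}$ is nonnegative. The terms free of $\omega$ and $\tilde\omega$ factor as $(AC-\beta^2q_y^2)(\epsilon B-\beta^2q_y^2)$, and the leading remaining term is $-BC\omega^2$. The lowest branch is thus
\begin{equation}
\omega^2=c^2\Big(q_x^2+Dq_y^2+\frac{q_y^4}{4\alpha^2}\Big)\big[1+O(|\vec q|^2)\big],
\label{sound}
\end{equation}
which has the form known for gases \cite{smectic}. The phase stiffnesses are $D_x=1$ and $D_y=D$.

\subsection{Edge perpendicular to the condensate momentum}

For $\alpha>0$ the operator $M$ is positive and has a gap. Indeed, its quadratic form is $\langle\tilde v,L\tilde v\rangle+2g\|fr\|^2$ with $\tilde v=e^{2i\alpha x}(r+iw)$, and $L$ has no normalizable zero mode. The continuum of $M$ starts at $c^2$ in the vacuum. In the liquid its symbol has determinant $(\epsilon-2\alpha^2)^2+2gn(\epsilon+2\alpha^2)>0$. We can therefore define
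\begin{equation}
\binom{r_1}{w_1}=M^{-1}\binom{f'}{0},\qquad \chi=\langle f',r_1\rangle>0 .
\end{equation}
Direct substitution gives $M(0,f)^T=2\alpha(f',\alpha f)^T$. Pairing this identity with $(r_1,w_1)$ gives $\langle f,w_1\rangle=-\chi/\alpha$.

The weak-coupling limit is
\begin{equation}
\lim_{\alpha\to0}\chi=\chi_0\equiv\langle f',(L+2gf^2)^{-1}f'\rangle .
\label{chi0}
\end{equation}
To see this, write $w=f\eta$ and $Q=\langle w,(L+2\alpha^2)w\rangle=\frac12\|f\eta'\|^2+2\alpha^2\|f\eta\|^2$. Then
\[
\|f'\eta\|^2\le-\sqrt2c\int ff'\eta^2=\sqrt2c\int f^2\eta\eta'\le\frac{cQ}{\sqrt2\,\alpha}.
\]
The off-diagonal term $4\alpha\langle r,w'\rangle$ of the form is thus $O(\sqrt\alpha)\,\|r\|\sqrt Q$. Since $L+2gf^2$ has a gap, Eq.~(\ref{chi0}) follows.

At small $q$ and $\omega$ a surface mode is locally a displacement $h$ plus a phase shift $\phi_0$, so that $a=-hf'$ and $b=\phi_0f$ to leading order. With $H=h+\phi_0/\alpha$, Eq.~(\ref{B3}) gives
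\[
\binom{r}{w}=-i\beta q\Big[\frac{\phi_0}{2\alpha^2}\binom{0}{f}-H\binom{r_1}{w_1}\Big].
\]
Inside the liquid this solution must match $b=\sqrt n\,\phi_0e^{\kappa x}$. By Eq.~(\ref{sound}), $\kappa^2\simeq Dq^2+q^4/4\alpha^2-\omega^2/c^2$.

Multiply Eq.~(\ref{B1}) by $f'$ and Eq.~(\ref{B2}) by $f$, and integrate from a point $x$ in the liquid to $+\infty$. Using $\int ff'=-n/2$ and $\int_x^\infty fLb=\sqrt n\,b'(x)/2$, we get
\begin{equation}
i\omega n\phi_0=q^2(\gamma_0h-2\beta^2\chi H),\qquad
-i\omega nh=n\kappa\phi_0-\frac{2\beta^2\chi}{\alpha}q^2H .
\label{BC}
\end{equation}
The second relation also contains $Dq^2\phi_0\int_x^\infty f^2$. This term vanishes for $D=0$. Otherwise it cancels the $x$ dependence of $b'(x)$ and leaves a negligible $O(q^2\phi_0)$. Eliminating $h$ and $\phi_0$ gives
\begin{equation}
n^2\omega^2=(\gamma_0-2\beta^2\chi)\,n\kappa q^2-2(\beta/\alpha)^2\chi\gamma_0\,q^4 .
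\label{perp}
\end{equation}
For $D>0$ we have $\kappa\simeq\sqrt D|q|$, and the last term is to be dropped. For $D=0$ all terms are of order $q^4$, and the omitted ones are smaller by $q^2$.

\subsection{Surface modes at nonzero stiffness}

Let $D_x,D_y>0$. Suppose that the edge is nondegenerate, meaning that translation and phase rotation are its only static zero modes. We check this below for weak SOC. All other variables then follow the bulk phase $\phi$ and the edge displacement $h$. The Lagrangian is the anisotropic form of that in Refs.~\cite{WM,MFH},
\begin{equation}
-n\int_{\rm liquid}\Big[\partial_t\phi+\tfrac12D_x(\partial_x\phi)^2+\tfrac12D_y(\partial_y\phi)^2\Big]d^2r-\oint\gamma(\theta)\,dl .
\label{Lag}
\end{equation}
Its modes have $\omega\sim q^{3/2}$ and $\phi\sim q^{1/2}h$, so each quadratic term is of order $q^2h^2$ per unit length. Compressibility enters at order $q^3h^2$. In any further edge term both fields carry a derivative, by gauge invariance, translation invariance and the absence of a bulk current. The largest such terms, $\partial_lh\,\partial_l\phi$ and $\partial_th\,\partial_lh$, are of order $q^{5/2}h^2$. Equation (\ref{Lag}) therefore gives the leading frequencies as $q\to0$.

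In the liquid $D_x\partial_x^2\phi+D_y\partial_y^2\phi=0$. At the edge, $\partial_th$ is the normal component of $(D_x\partial_x\phi,D_y\partial_y\phi)$, and $-n\partial_t\phi$ is $\gamma+\gamma''$ times the curvature. For a straight edge of any orientation the decaying solution gives $\partial_th=\sqrt{D_xD_y}\,|q|\phi$. Hence
\begin{equation}
\omega^2=\frac{\gamma+\gamma''}{n}\sqrt{D_xD_y}\,|q|^3 .
\label{32}
\end{equation}

To find $\gamma(\theta)$, put $(u,v)=Fe^{i\phi}(\sqrt{1-\xi^2-\eta^2},\,\xi+i\eta)$ in Eq.~(\ref{E}). Expand to second order in $\xi$, $\eta$ and $\phi'$, where a prime is the normal derivative. Minimization gives $\phi'=-2\beta\eta\sin\theta$ and leaves the energy density
\[
\tfrac12F'^2+W+2\beta\sin\theta\,FF'\xi
+F^2\Big[\frac{\xi'^2+\eta'^2}{2}+2(gF^2+\alpha^2)\xi^2+2(\alpha^2-\beta^2\sin^2\theta)\eta^2+2\alpha\cos\theta\,(\xi\eta'-\eta\xi')\Big].
\]
For small $\theta$ the last term is the quadratic form of $M$, so $\gamma\simeq\gamma_0-\beta^2\chi\theta^2$. Equation (\ref{32}) then reproduces the direct Bogoliubov result (\ref{perp}).

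For small $\alpha$ at fixed $D>0$, the coefficient of $\eta^2$ is at least $2D\alpha^2$ at every angle. The estimate leading to Eq.~(\ref{chi0}) applies again. The form is positive, so the edge is nondegenerate, and
\begin{equation}
\gamma(\theta)=\gamma_0-\beta^2\chi_0\sin^2\theta+o(\alpha^2).
\label{weak}
\end{equation}

To this order the tension has the form $\gamma=(\gamma_x^2\cos^2\theta+\gamma_y^2\sin^2\theta)^{1/2}$. For any such tension the droplet problem (\ref{Lag}) can be solved exactly. Use the area-preserving map $\tilde x=x\sqrt{\gamma_y/\gamma_x}$, $\tilde y=y\sqrt{\gamma_x/\gamma_y}$. The tension becomes the constant $\sqrt{\gamma_x\gamma_y}$, and the elliptical Wulff shape \cite{Herring} of $N$ atoms becomes a disk of radius $R=\sqrt{N/\pi n}$. The stiffnesses become $\tilde D_x=D_x\gamma_y/\gamma_x$ and $\tilde D_y=D_y\gamma_x/\gamma_y$.

The phase is now the real part of an analytic function of $\zeta\propto\tilde x/\tilde D_x^{1/2}+i\tilde y/\tilde D_y^{1/2}$. On the circle, with polar angle $\vartheta$, we normalize $\zeta$ as
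\begin{equation}
\zeta=e^{i\vartheta}+\delta e^{-i\vartheta},\qquad
\delta=\frac{\gamma_x\sqrt{D_y}-\gamma_y\sqrt{D_x}}{\gamma_x\sqrt{D_y}+\gamma_y\sqrt{D_x}} .
\label{delta}
\end{equation}
The polynomials $P_0=2$, $P_1=\zeta$, $P_{m+1}=\zeta P_m-\delta P_{m-1}$ have boundary values
\[
P_m=(1+\delta^m)\cos m\vartheta+i(1-\delta^m)\sin m\vartheta .
\]
The flux through a boundary element is $\sqrt{D_xD_y}$ times the increment of the harmonic conjugate of $\phi$. For $\phi={\rm Re}\,P_m$ (upper signs) or ${\rm Im}\,P_m$ (lower signs), this gives
\[
\partial_th=\sqrt{D_xD_y}\,\frac mR\,\frac{1\mp\delta^m}{1\pm\delta^m}\,\phi .
\]
The curvature changes by $(m^2-1)h/R^2$. Thus $\cos m\vartheta$ and $\sin m\vartheta$ are normal modes, with
\begin{equation}
\omega_{m,\pm}^2=\frac{\sqrt{\gamma_x\gamma_yD_xD_y}}{nR^3}\;m(m^2-1)\;\frac{1\mp\delta^m}{1\pm\delta^m}.
\label{drop}
\end{equation}

\subsection{Rashba edge parallel to the condensate momentum}

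Now let $\beta=\alpha$, with the liquid at $y<0$. Let $\Phi(y)=(u,v)^T$ be a real profile of least energy joining $(\sqrt n,0)$ to $0$, and call its tension $\gamma_\parallel$. Define
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix},
\]
\[
{\cal L}_-=-\tfrac12\partial_y^2+\alpha J\partial_y+2\alpha^2\Pi+W'(\rho)+gsX,\qquad
{\cal L}_+={\cal L}_-+2W''\Phi\Phi^T+2gX\Phi\Phi^TX .
\]
A perturbation ${\rm Re}({\bf a}e^{i(qx-\omega t)})+i\,{\rm Im}({\bf b}e^{i(qx-\omega t)})$ of $\Phi$ obeys
\begin{equation}
({\cal L}_++q^2/2){\bf a}=(\omega-2\alpha q\Pi){\bf b},\qquad
({\cal L}_-+q^2/2){\bf b}=(\omega-2\alpha q\Pi){\bf a}.
\label{par}
\end{equation}

\emph{Static solutions.} Translation and phase rotation give ${\cal L}_+\Phi'=0$ and ${\cal L}_-\Phi=0$. Commuting $y$ and $X$ through ${\cal L}_-$ gives
\[
{\cal L}_-(y\Phi)=-\Phi'+\alpha J\Phi,\qquad {\cal L}_-(X\Phi)=2\alpha(2\Pi-1)\Phi'+2\alpha^2J\Phi .
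\]
Together they yield an exact identity, which expresses rotational symmetry:
\begin{equation}
{\cal L}_-Y=2\alpha\Pi\Phi',\qquad Y=\tfrac12X\Phi-\alpha y\Phi .
\label{Y}
\end{equation}
Deep in the liquid a slowly varying solution has the form
\begin{equation}
{\bf b}=\sqrt n\,\Big(\phi,\;-\frac{\phi'}{2\alpha}-\frac{\phi'''}{8\alpha^3}\Big)^T ,
\label{outer}
\end{equation}
and ${\cal L}_-{\bf b}=0$ means that $\phi$ is a polynomial of degree at most three. For $Y$ we have $\phi=-\alpha y$. Vectors that decay in the vacuum satisfy Green's identity
\begin{equation}
\int_y^\infty(U\cdot{\cal L}_-V-V\cdot{\cal L}_-U)\,dy=\tfrac12(U\cdot V'-V\cdot U')-\alpha\,U\cdot JV .
\label{Green}
\end{equation}
For $U=\Phi$ and $V={\bf b}$ the right side is $-n\phi'''/8\alpha^2$.

Two solutions of ${\cal L}_-{\bf b}=0$ decay in the vacuum. One is $\Phi$, and we call the other $Z$. By Eq.~(\ref{Green}) its polynomial $\phi_Z$ has degree at most two. Taking $U=Z$ and $V=Y$ gives
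\begin{equation}
2\alpha\langle\Pi\Phi',Z\rangle=\frac{n\,\phi_Z''}{8\alpha}.
\label{Z}
\end{equation}

We use two nondegeneracy conditions: (i) $\Phi'$ is the only bounded zero mode of ${\cal L}_+$, and (ii) $\phi_Z''\ne0$. Both hold at small $\alpha$. At $\alpha=0$ the operator ${\cal L}_+={\rm diag}(L_+,L+2gf^2)$ has a simple isolated zero eigenvalue, so (i) persists. To leading order $v=-\alpha(L+2gf^2)^{-1}f'$ and $Z=(0,f)^T$. Equation (\ref{Z}) then gives $\phi_Z''\simeq16\alpha^3\chi_0/n\ne0$.

\emph{Matching.} We look for a mode with $\omega\sim|q|^{7/4}$ and $h\sim|q|^{-1/4}\phi_0$. Since $\omega\ll c|q|$, Eq.~(\ref{sound}) becomes $\phi''''=-k^4\phi$ with $k^2=2\alpha|q|$. The decaying solutions $e^{(1\pm i)ky/\sqrt2}$ obey
\begin{equation}
\phi''=\sqrt2k\phi'-k^2\phi,\qquad \phi'''=k^2\phi'-\sqrt2k^3\phi .
\label{decay}
\end{equation}
Normalize $\phi_Z''=1$. Near the edge, Eqs.~(\ref{par}) and (\ref{Y}) give
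\[
{\bf a}=-h\Phi'+O(q\phi_0),\qquad
{\bf b}=\phi_0\Phi+qhY+\phi''(0)Z+O(|q|^{3/2}\phi_0).
\]
Comparison with Eq.~(\ref{outer}) shows that $\phi'(0)=-\alpha qh+O(q\phi_0)$. Physically, the condensate momentum stays tangent to the deformed edge.

Next, project the second of Eqs.~(\ref{par}) on $\Phi$ using Eq.~(\ref{Green}), and the first on $\Phi'$ using Eq.~(\ref{Z}). Since $\langle\Phi,\Phi'\rangle=-n/2$ and $\langle\Phi,\Pi\Phi'\rangle=0$, the results are
\begin{equation}
\omega h=-\frac{\phi'''(0)}{4\alpha^2}+O(q^2\phi_0),\qquad
\tau q^2h=n\Big[\omega\phi_0+\frac{q\,\phi''(0)}{4\alpha}\Big]+O(|q|^{5/2}\phi_0),
\label{two}
\end{equation}
where
\begin{equation}
\tau=\|\Phi'\|^2-4\alpha\langle\Pi\Phi',Y\rangle=\int\big(u'^2+v'^2-2\alpha uv'-2\alpha^2v^2\big)dy .
\label{tau}
\end{equation}
Inserting Eq.~(\ref{decay}) gives, with relative errors $O(|q|^{1/2})$,
\[
\Big(\omega-\frac{q|q|}{2}\Big)h=\frac{|q|^{3/2}}{\sqrt\alpha}\,\phi_0,\qquad
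\tau q^2h=n\Big(\omega-\frac{q|q|}{2}\Big)\phi_0 .
\]
For $\tau\ne0$ this confirms the assumed scaling, and
\begin{equation}
\omega=\Big(\frac{\tau}{n\sqrt\alpha}\Big)^{1/2}|q|^{7/4}+\frac{q|q|}{2}+O(|q|^{9/4}).
\label{74}
\end{equation}

The exponent does not depend on condition (ii). If $\phi_Z''=0$, then $\phi'(0)$ is free and $\phi''(0)=0$ at leading order. Equations (\ref{decay}) and (\ref{two}) then give $\omega^2\simeq\tau|q|^{7/2}/(2n\sqrt\alpha)$.

\subsection{Raman SOC}

At zero detuning $H_{\rm so}=-k_0p_x\sigma_z+\Omega(1+\sigma_x)/2$. Put $\Psi=e^{ic^2t}(u|-\rangle+v|+\rangle)$ and $d=1-2k_0^2/\Omega$. The kinetic energy density is
\begin{equation}
\tfrac d2|\partial_xu|^2+\tfrac12|\partial_yu|^2+\tfrac12|\nabla v|^2+\Omega\,|v-k_0p_xu/\Omega|^2 .
\label{squares}
\end{equation}
For $d\ge0$ every term is nonnegative, so $u=\sqrt n$, $v=0$ is an exact ground state. The linearized equations now couple $a$ to $w$ and $b$ to $r$. With $B=\epsilon+\Omega$ and $C=B+2gn$, their determinant gives
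\begin{equation}
(A\epsilon-\omega^2)(BC-\omega^2)-k_0^2q_x^2(AB+\epsilon C+2\omega^2)+k_0^4q_x^4=0 .
\end{equation}
The stiffnesses are $D_x=1-2k_0^2/(\Omega+2gn)$ and $D_y=1$, as in the gas \cite{Martone}.

For an edge with normal coordinate $z$, let $d_\theta=d\cos^2\theta+\sin^2\theta$. Expression (\ref{squares}) is at least $\frac12d_\theta(\partial_z\sqrt\rho)^2$, so $\gamma(\theta)\ge\gamma_0\sqrt{d_\theta}$. The trial profile $u=f(z/\sqrt{d_\theta})$, $v=k_0p_xu/\Omega$ has $s=0$. At fixed $d>0$ it attains this bound up to a relative error $O(c^2/\Omega)$. For $\Omega\gg c^2$ the edge is thus a rescaled scalar edge with a gapped field $v$. Equation (\ref{drop}) applies with $\gamma_x=\gamma_0\sqrt d$ and $\gamma_y=\gamma_0$.

\section{Results and discussions}

{\Large a)} {\bf Liquid without SOC:}
Equation (\ref{bulk}) factors into $\omega^2=\epsilon(\epsilon+2c^2)$ and $\omega^2=\epsilon(\epsilon+2gn)$. Both branches increase with $q$, so there is no roton at any $g$. This differs from Ref.~\cite{SM}, whose Bogoliubov matrix omits the chemical potential and the variation of $\ln\rho$. Equation (\ref{drop}) reduces to Rayleigh's doublets, $\omega_m^2=\gamma_0m(m^2-1)/nR^3$.

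\medskip
{\Large b)} {\bf Mixed Rashba and Dresselhaus SOC:}
By Eq.~(\ref{sound}) a gapless phonon exists at all couplings, so the loss of the phonon reported in Ref.~\cite{SM} does not occur.

For weak SOC, Eq.~(\ref{weak}) shows that a large droplet is almost circular. Its surface spectrum still changes by a finite factor. For $m/R\ll\alpha\sqrt D$, Eq.~(\ref{drop}) holds with $\gamma_x\simeq\gamma_y\simeq\gamma_0$ and
\begin{equation}
\delta=-\frac{1-\sqrt D}{1+\sqrt D}=-\left(\frac{\sqrt{\lambda_R}-\sqrt{\lambda_D}}{\sqrt{\lambda_R}+\sqrt{\lambda_D}}\right)^2 .
\end{equation}
For example, the two quadrupole modes have
\begin{equation}
\omega_{x^2-y^2}^2=\frac{6\gamma_0}{nR^3}\,\frac{2D}{1+D},\qquad
\omega_{xy}^2=\frac{6\gamma_0}{nR^3}\,\frac{1+D}{2}.
\end{equation}
Their frequency ratio $(1+D)/(2\sqrt D)$ depends only on $\lambda_D/\lambda_R$. A scalar model with an anisotropic effective mass has $\gamma_i\propto\sqrt{D_i}$ and hence $\delta=0$, so it misses this splitting.

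\medskip
{\Large c)} {\bf Pure Rashba SOC:}
The coefficient of $|q|^3$ in Eq.~(\ref{32}) vanishes, and the ripplon exponent depends on the orientation of the edge.

\emph{Perpendicular edge.} Equation (\ref{perp}) gives
\begin{equation}
\omega=\nu q^2,\qquad
n^2\nu^2+2\chi\gamma_0=n(\gamma_0-2\alpha^2\chi)\sqrt{\frac1{4\alpha^2}-\frac{\nu^2}{c^2}} .
\label{quad}
\end{equation}
Consider the left side minus the right side as a function of $\nu^2$. It is positive at the bulk threshold $\nu=c/2\alpha$ and tends to $-\infty$ as $\nu^2\to-\infty$. It is negative at $\nu=0$ exactly when
\begin{equation}
\frac1\chi>\frac{2\alpha^2}{\gamma_0}+\frac{4\alpha}{n}.
\label{crit}
\end{equation}
If this holds, the function is increasing and has one root, with $0<\nu<c/2\alpha$. This root is a bound ripplon. If the inequality is reversed, there is a root with $\nu^2<0$, and undulations of the edge grow exponentially.

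By Eq.~(\ref{chi0}), condition (\ref{crit}) holds at small $\alpha$. To show that it eventually fails, let $K=\langle f',(L+2gf^2)f'\rangle$, which is independent of $\alpha$. The Cauchy-Schwarz inequality for $M$ gives $\gamma_0^2\le\chi(K+2\alpha^2\gamma_0)$. The edge therefore buckles whenever
\begin{equation}
\alpha>\frac{nK}{4\gamma_0^2}.
\end{equation}

\emph{Parallel edge.} At small $\alpha$ we have $\tau\to\gamma_0>0$, so Eq.~(\ref{74}) is a real branch below the bulk continuum. Its range there is $k\ll|\phi_Z''/\phi_Z'(0)|\simeq8\alpha^2\chi_0/n$. The branch is nonreciprocal. For $q>0$ along the condensate momentum,
\[
\omega(q)-\omega(-q)\simeq q^2,
\]
with a coefficient independent of both $g$ and $\alpha$.

At strong coupling $\tau$ is negative. Let $T=\|\Phi'\|^2$ and $P=\int(W+gs^2/2)\,dy$. The first integral of the profile equation gives $T/2=P+2\alpha^2\int v^2dy$, so Eq.~(\ref{tau}) becomes
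\begin{equation}
\tau=\gamma_\parallel-2\alpha^2\int v^2dy=\gamma_\parallel+P-T/2 .
\end{equation}
The restoring force is thus the tension minus $\alpha$ times the equilibrium edge current $2\alpha\int v^2dy$.

The kinetic energy density equals $2\alpha^2(v+u'/2\alpha)^2+v'^2/2\ge0$, so $P\le\gamma_\parallel$. Also $\gamma_0\le\int|\Phi'|\sqrt{2W}\,dy\le\sqrt{2TP}$. Therefore
\begin{equation}
\tau\le2\gamma_\parallel-\frac{\gamma_0^2}{4\gamma_\parallel}.
\end{equation}
The trial profile $u=f(\sqrt\alpha\,y)$, $v=-u'/2\alpha$ gives $\gamma_\parallel=O(\alpha^{-1/2})$. Hence $\tau<0$ for all sufficiently large $\alpha$. Under condition (i), undulations then grow at a rate proportional to $|q|^{7/4}$.

This edge fails to be an energy minimum even without conditions (i) and (ii). The second variation of ${\cal E}$ is a positive multiple of
\[
\langle{\bf a},({\cal L}_++q^2/2){\bf a}\rangle+\langle{\bf b},({\cal L}_-+q^2/2){\bf b}\rangle+4\alpha q\langle{\bf a},\Pi{\bf b}\rangle .
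\]
Take ${\bf a}=-\Phi'$ and ${\bf b}=qY$. Cut off $\phi=-\alpha qy$ smoothly at depth $\Lambda$, keeping the form (\ref{outer}). By Eq.~(\ref{Y}) the result is $\tau q^2/2+O(q^2/\Lambda)+O(q^4\Lambda^3)$. With $\Lambda=|q|^{-1/2}$, this is negative at small $q$.

\medskip
{\Large d)} {\bf Raman SOC:}
For $\Omega>2k_0^2$ and $\Omega\gg c^2$, a large droplet is an ellipse with axis ratio $\sqrt d$. Its spectrum is Eq.~(\ref{drop}) with
\begin{equation}
\delta=\frac{\sqrt{1-2k_0^2/\Omega}-\sqrt{1-2k_0^2/(\Omega+2gn)}}{\sqrt{1-2k_0^2/\Omega}+\sqrt{1-2k_0^2/(\Omega+2gn)}} .
\end{equation}
The doublets split because a phase gradient polarizes the mixture and pays the spin interaction, whereas a density gradient does not. In the weakly interacting regime $g\ll8\pi$ we have $gn\gg c^2$, and $|\delta|$ is much larger than its $O(c^2/\Omega)$ correction.

\subsection{Conclusions}

The bulk of the liquid is stable and gapless for every Rashba-Dresselhaus coupling, and for Raman coupling with $\Omega\ge2k_0^2$. Its surface modes change qualitatively, as Ref.~\cite{SM} anticipated. When both stiffnesses are nonzero, Rayleigh's doublets split according to Eq.~(\ref{drop}). For pure Rashba SOC the exponent $3/2$ is replaced by $7/4$ or $2$, and strong coupling destabilizes both principal edges.

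These results concern Eq.~(\ref{GP}), whose LHY term is the one computed without SOC. Corrections to that term may matter for the strong-coupling instabilities. We have not treated oblique Rashba edges, finite droplets with pure Rashba SOC, the state reached after buckling, or the Raman range $\Omega<2k_0^2$, which contains the stripe phase.

\begin{thebibliography}{99}
\bibitem{Petrov} D. S. Petrov, Phys. Rev. Lett. {\bf 115}, 155302 (2015).
\bibitem{exp} C. R. Cabrera \emph{et al.}, Science {\bf 359}, 301 (2018); G. Semeghini \emph{et al.}, Phys. Rev. Lett. {\bf 120}, 235301 (2018).
\bibitem{PA} D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. {\bf 117}, 100401 (2016).
\bibitem{Lin} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature {\bf 471}, 83 (2011).
\bibitem{Li} Y. Li, Z. Luo, Y. Liu, Z. Chen, C. Huang, S. Fu, H. Tan, and B. A. Malomed, New J. Phys. {\bf 19}, 113043 (2017).
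\bibitem{stripe} J. S\'anchez-Baena \emph{et al.}, arXiv:2007.04196.
\bibitem{Martone} G. I. Martone, Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A {\bf 86}, 063621 (2012).
\bibitem{Ravi} R. Ravisankar \emph{et al.}, arXiv:2107.04237.
\bibitem{smectic} C.-M. Jian and H. Zhai, Phys. Rev. B {\bf 84}, 060508(R) (2011); R. Barnett, S. Powell, T. Gra\ss, M. Lewenstein, and S. Das Sarma, Phys. Rev. A {\bf 85}, 023615 (2012).
\bibitem{SM} S. Sahu and D. Majumder, arXiv:1910.00264.
\bibitem{Gangwar} S. Gangwar, R. Ravisankar, S. I. Mistakidis, P. Muruganandam, and P. K. Mishra, arXiv:2307.16742.
\bibitem{Kaur} H. Kaur, Ritu, Rajat, K. Suthar, and S. Gautam, arXiv:2610.39361.
\bibitem{HuLiu} H. Hu and X.-J. Liu, arXiv:2008.04629.
\bibitem{Townes} B. Bakkali-Hassani \emph{et al.}, arXiv:2207.06939.
\bibitem{WM} H. Watanabe and H. Murayama, arXiv:1403.3365.
\bibitem{MFH} J. Mitsuhashi, K. Fujii, and M. Hongo, arXiv:2603.10304.
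\bibitem{TKN} D. A. Takahashi, M. Kobayashi, and M. Nitta, arXiv:1501.01874.
\bibitem{Herring} C. Herring, Phys. Rev. {\bf 82}, 87 (1951).
\end{thebibliography}

\end{document}
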